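\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Maximum Number of Orthogonal Sequences per Cell\\ in Hexagonal CDMA Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study assignments of binary sequences of length $2^m$ to hexagonal cells in which sequences in the same cell or in adjacent cells are orthogonal, all other correlations are at most the semi-bent value $2^{\lfloor (m+2)/2\rfloor}$, and a set of sequences is re-used only at distance at least $D$. For $D=4$, Zhang, Xie and Pasalic obtained $2^{m-2}$ users per cell. We prove that for every $D$ and all sufficiently large even $m$ the maximum number of users per cell is exactly $(2^m-1)/3$. An explicit construction from semi-bent functions comes within $2^{m/2}/3$ of this value for every even $m\ge 10$, with $D=2^{(m-2)/4}$. For odd $m$ the answer is different. The optimal number of users per cell, divided by $2^m$, tends to $1-1/\sqrt2$ when $\sqrt3<D\le 2\sqrt3$, and it lies asymptotically between $0.28$ and $0.2904$ for every larger $D$.
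\end{abstract}

\section{Introduction}

In a synchronous code-division multiple-access (CDMA) network, each user needs a spreading sequence that is orthogonal to those in use nearby. One Hadamard matrix supplies too few sequences for a whole network. One must therefore either repeat sequences in close cells or admit further sequences with small nonzero correlation \cite{Yang2000}. For length $2^m$, the customary bound on this correlation is $2^{\lfloor (m+2)/2\rfloor}$, the value given by semi-bent functions.

Smith, Hunt and Perkins \cite{Smith2010} considered a regular tessellation of hexagonal cells, with orthogonality required within each cell and between adjacent cells. For re-use distance $D=4$ they placed $2^{m-3}$ sequences in each cell, and $2^{m-2}$ sequences were obtained for $m=3,9$ \cite{Smith2010,Hunt2012}. Zhang, Xie and Pasalic \cite{ZXP} reached $2^{m-2}$ sequences per cell for all $m\ge3$ other than $4$ and $5$, using vectorial semi-bent functions. Related designs appear in \cite{ZPZ,ZPLZX}, whose full texts we have not consulted. We know of no earlier assignment that meets these requirements with $D\ge4$ and has more than $2^{m-2}$ sequences in every cell.

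Our goal is to find the largest possible number $\N(m,D)$ of users per cell. Three mutually adjacent cells show that $\N(m,D)\le\lfloor 2^m/3\rfloor$. The rows of one Hadamard matrix attain this bound, but only with $D=\sqrt3$. Our main result, Theorem~\ref{th:main}, says that for even $m$ a larger re-use distance costs no users at all:
\[
\N(m,D)=\frac{2^m-1}{3}\qquad\text{for every $D$ and all even $m\ge m_0(D)$.}
\]
This is an existence theorem with a very large threshold $m_0(D)$. Its sequences obey the semi-bent correlation bound, but they are not all semi-bent. For lengths of practical size we give an explicit family of semi-bent sequences with at least $(2^m-2^{m/2})/3$ users per cell (Theorem~\ref{th:explicit}). At length $1024$, for instance, it serves $336$ users per cell instead of $256$, with $D=\sqrt{27}$.

For odd $m$ the correlation bound is tighter relative to $2^{m/2}$, and we show that one third is out of reach as soon as $D>\sqrt3$. For $\sqrt3<D\le2\sqrt3$ we prove that $\N(m,D)/2^m$ tends to $1-1/\sqrt2$. For larger $D$ we do not determine the limit, but we confine the ratio asymptotically to $[0.28,0.2904]$ (Theorems~\ref{th:upper} and~\ref{th:lower}). So $2^{m-2}$ is not optimal for large odd $m$ either.

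Our sequences are mostly of Maiorana--McFarland type, as in \cite{ZXP}. The idea of putting a Hadamard matrix on each line of a net is due to Wocjan and Beth \cite{WB}, who used it to construct mutually unbiased bases. We also borrow the classical prolongation of Latin squares, and an exchange operation akin to the switching of Hadamard matrices \cite{Orrick}. The existence proofs use a decomposition theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} and a matching theorem of Kahn \cite{Kahn}.

Section~\ref{sec:prel} fixes the model and collects the tools. The explicit construction is in Section~\ref{sec:explicit}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:odd} treats odd $m$. Section~\ref{sec:comp} compares the parameters with those of \cite{ZXP}, and Section~\ref{sec:conc} concludes the paper.

\section{Preliminaries}\label{sec:prel}

Throughout, $N=2^m$ and $\zeta_m=2^{\lfloor(m+2)/2\rfloor}$. A \emph{sequence} is a function $F:\F^m\to\{\pm1\}$, and $F\cdot F'=\sum_z F(z)F'(z)$. For real functions $f,g$ on a finite set, $\langle f,g\rangle$ denotes the \emph{average} of $fg$. The character of \emph{frequency} $w$ is $\chi_w(x)=(-1)^{w\cdot x}$. A sequence is \emph{semi-bent} if its inner product with every character lies in $\{0,\pm\zeta_m\}$.

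We identify the cells with the points of $\Lambda=\mathbb Z[\omega]$, where $\omega=e^{2\pi i/3}$. Two cells are adjacent if they are at distance $1$.

\begin{definition}\label{def:assign}
An \emph{assignment} with $K$ users per cell and re-use distance $D$ gives each cell $v$ a set $S_v$ of $K$ pairwise orthogonal sequences, so that:
\begin{enumerate}[i)]
\item $S_u\perp S_v$ whenever $u$ and $v$ are adjacent;
\item for any two cells $u\ne v$, either $|F\cdot F'|\le\zeta_m$ for all $F\in S_u$ and $F'\in S_v$, or else $S_u=S_v$ and $|u-v|\ge D$.
\end{enumerate}
The largest possible $K$ is denoted by $\N(m,D)$.
\end{definition}

\begin{definition}
A \emph{$(K,R)$-family with correlation $\zeta$} consists of sets $S_{i,c}$, each of $K$ pairwise orthogonal sequences, indexed by a \emph{colour} $i\in\{0,1,2\}$ and a \emph{class} $c\in\{1,\dots,R\}$. We require that sets of different colours are orthogonal, and that $|F\cdot F'|\le\zeta$ for $F\in S_{i,c}$, $F'\in S_{i,c'}$ and $c\ne c'$.
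\end{definition}

\begin{lemma}\label{lem:colour}
We always have $\N(m,D)\le\lfloor N/3\rfloor$. If there is a $(K,R)$-family with correlation $\zeta_m$, and $L=a^2+ab+b^2$ for integers $a,b$ with $1\le L\le R$, then $\N(m,\sqrt{3L})\ge K$.
\end{lemma}

\begin{proof}
Three mutually adjacent cells contain $3K$ orthogonal vectors of $\mathbb R^N$, which gives the upper bound. For the second claim, colour the cells by their residues modulo $1-\omega$. Adjacent cells get different colours. Each colour splits into $L$ cosets of $(1-\omega)(a-b\omega)\Lambda$, a lattice of minimum distance $\sqrt{3L}$. Give these cosets different classes.
\end{proof}

Write $\F^m=Y\times X$ with $Y=\F^s$ and $X=\F^t$, and put $M=2^s$, $T=2^t$. The elements of $Y$ are called \emph{columns}. A \emph{line} $\ell=(\ell_y)_{y\in Y}$ specifies in each column a function $\ell_y:X\to\{\pm1\}$, called a \emph{piece}. The \emph{block} of $\ell$ consists of the $M$ pairwise orthogonal sequences
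\[
(y,x)\mapsto\chi_\beta(y)\,\ell_y(x),\qquad \beta\in\F^s .
\]
If $F$ and $F'$ belong to the blocks of $\ell$ and $\ell'$, then
\begin{equation}\label{eq:block}
F\cdot F'=T\sum_{y\in Y}\pm\langle\ell_y,\ell'_y\rangle .
\end{equation}
In particular, the two blocks are orthogonal if $\ell_y\perp\ell'_y$ for all $y$. Their correlation is at most $T$ if $\ell_y\perp\ell'_y$ for all $y$ but one.

We will use Hoeffding's inequality: for independent uniform signs $\sigma_j$,
\begin{equation}\label{eq:hoeff}
\Pr\Big(\Big|\sum_j\sigma_ja_j\Big|>\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2\sum_j a_j^2}\Big).
\end{equation}
We also need two published results. The first rests in part on \cite{BD,Mont}.

\begin{theorem}[{\cite[Theorem 1.2]{BKLOT}}]\label{th:bklot}
For every $r\ge3$ there are $\varepsilon>0$ and $n_0$ with the following property. Consider an $r$-partite graph whose parts all have size $n\ge n_0$. Suppose that each vertex has equally many neighbours in the $r-1$ parts not containing it, and that this number, which may depend on the vertex, is at least $(1-\varepsilon)n$. Then the edges can be partitioned into cliques of order $r$.
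\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Kahn}}]\label{th:kahn}
For every $r$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Give nonnegative weights to the edges of a hypergraph whose edges have size at most $r$. Suppose that the total weight of the edges through any vertex is at most $1$, and through any two distinct vertices is less than $\delta$. Then there is a matching whose size is at least $1-\varepsilon$ times the total weight.
\end{theorem}

\section{Semi-bent sequences from a prolonged net}\label{sec:explicit}

For even $m$ we take $T=\zeta_m=4M$ and give each colour $q=\lfloor T/3\rfloor$ frequencies. By \eqref{eq:block}, we then need $q$ lines in each class, with lines of different classes meeting at most once. Since $q$ need not be a prime power, we start from a slightly smaller affine plane and add symbols to it.

\begin{construction}\label{con:1}
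Let $m$ be even, $s=m/2-1$, $t=m/2+1$ and $q=\lfloor T/3\rfloor$. Let $p$ be an odd prime and $e\ge0$ an integer such that
\[
M+e\le p,\qquad p+e\le q .
\]
Identify $Y$ with a subset of $\FF_p$, and choose distinct $z_1,\dots,z_e\in\FF_p\setminus Y$. Put $\theta=(p-1)/2$ and $\Sigma=\FF_p\cup\{\infty_1,\dots,\infty_e\}$. For $c\in\{1,\dots,\theta\}$, $a\in\FF_p$ and $1\le j\le e$, define maps from $Y$ to $\Sigma$ by
\[
\phi_{c,a}(y)=\begin{cases}\infty_j,& a+cz_j=\theta y\text{ for some }j,\\ a+cy,&\text{otherwise},\end{cases}
\qquad
\phi_{c,\infty_j}(y)=(c+\theta)y-cz_j .
\]
Choose injections $\iota_0,\iota_1,\iota_2:\Sigma\to\F^t$ with disjoint images. Let $S_{i,c}$ be the union, over $\alpha\in\Sigma$, of the blocks of the lines with pieces $\chi_{\iota_i(\phi_{c,\alpha}(y))}$.
\end{construction}

\begin{theorem}\label{th:explicit}
The sets of Construction~\ref{con:1} have the following properties.
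\begin{enumerate}[i)]
\item All their sequences are semi-bent.
\item They form an $(M(p+e),\theta)$-family with correlation $\zeta_m$.
\item For every even $m\ge10$ one can take $p+e=q$, and
\[
\N\big(m,2^{(m-2)/4}\big)\ge2^{m/2-1}\Big\lfloor\frac{2^{m/2+1}}3\Big\rfloor\ge\frac{2^m-2^{m/2}}3 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ The slopes $c$ and $c+\theta$ are nonzero, and each $\infty_j$ is taken at most once by each map. So all the maps are injective. A character of $\F^m$ lies in the block of a constant line, and \eqref{eq:block} gives the claim.

$ii)$ Different colours use disjoint frequencies and are therefore orthogonal. Fix $c$ and $y$. The index $a=\theta y-cz_j$ receives the symbol $\infty_j$, and its former symbol $a+cy$ passes to the index $\infty_j$. Hence $\alpha\mapsto\phi_{c,\alpha}(y)$ is a permutation of $\Sigma$, and $S_{i,c}$ is an orthogonal set.

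Now let $c\ne c'$. The four slopes $c,c+\theta,c',c'+\theta$ are distinct, so two maps of classes $c$ and $c'$ agree in at most one finite value. Suppose that $\phi_{c,a}(y)=\phi_{c',a'}(y)=\infty_j$. Then $a+cz_j=a'+c'z_j=\theta y$. These equations determine $j$ and $y$. They also exclude agreement in a finite value, because $z_j\notin Y$. Thus the two maps agree at most once, and \eqref{eq:block} applies.

$iii)$ We need a prime $p$ with $(q+M)/2\le p\le q$. For $m=10$ and $m=12$, take $19$ and $41$. For $m\ge14$ we have $(q+M)/2\ge48$ and $\frac98\cdot\frac{q+M}2\le q$. Breusch \cite{Breusch} proved that $[x,9x/8]$ contains a prime for all $x\ge48$, so $p$ exists.

We have $\theta\ge M/2$. If $M/2$ is a power of $4$, let $L=M/2$. Otherwise let $L=7M/16$, which is $7$ times a power of $4$. In both cases $L$ has the form $a^2+ab+b^2$ and $3L>M$. Apply Lemma~\ref{lem:colour}.
\end{proof}

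\begin{example}\label{ex:10}
Let $m=10$, so that $M=16$ and $q=21$. Take $p=19$, $Y=\{0,\dots,15\}$, $z_1=16$ and $z_2=17$. Then $\phi_{1,0}(y)=y$, except that $\phi_{1,0}(6)=\infty_1$ and $\phi_{1,0}(4)=\infty_2$. The displaced symbols reappear as $\phi_{1,\infty_1}(6)=6$ and $\phi_{1,\infty_2}(4)=4$. We obtain $27$ sets of $336$ sequences, and $L=9$ gives $D=\sqrt{27}$.
\end{example}

\begin{remark}\label{rem:8}
When $e=0$, the same proof works over any finite field of order between $M$ and $q$, with all nonzero slopes. For $m=8$, the field $\FF_9$ gives a $(72,8)$-family and $D=\sqrt{21}$.
\end{remark}

\section{Attaining the upper bound}\label{sec:main}

This section proves the following result.

\begin{theorem}\label{th:main}
For every $R$ and all sufficiently large $m$, there is an $(\lfloor N/3\rfloor,R)$-family with correlation $2^{\lceil m/2\rceil+1}$. Consequently, for every $D$ and all sufficiently large even $m$,
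\[
\N(m,D)=\frac{2^m-1}3 .
\]
\end{theorem}

The second assertion follows from the first by Lemma~\ref{lem:colour}. For the first, fix $R\ge2$ and let $m\to\infty$. Put $t=\lceil m/2\rceil+1$ and $q=\lfloor T/3\rfloor$, so that $T\in\{4M,8M\}$.

Blocks alone cannot give $\lfloor N/3\rfloor$ sequences, since this number is not divisible by $M$. After each colour has taken $q$ frequencies, one or two \emph{residual} frequencies remain. For each of them, the $M$-dimensional space of functions $b(y)\chi(x)$ has to be divided among the colours. Such functions cannot serve as sequences themselves, because they would correlate too strongly between classes.

We will instead spread them thinly over many special sequences. These special sequences are close to members of blocks, but not equal to them, so they satisfy the bound from \eqref{eq:block} only up to an error. To make room for the error, we flip a few signs in the pieces that they meet.

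\subsection{Dividing a residual frequency}

We begin with a version of the theorem that has a much weaker correlation bound.

\begin{lemma}\label{lem:weak}
Let $M$ be large, and let $K_0,K_1,K_2\in\{\lfloor M/3\rfloor,\lceil M/3\rceil\}$ have sum at most $M$. There are disjoint sets $\Omega_i\subset\F^s$ of size $K_i$, and orthogonal bases $\mathcal U_{i,1},\dots,\mathcal U_{i,R}$ of $\operatorname{span}\{\chi_\beta:\beta\in\Omega_i\}$ consisting of $\pm1$ functions, such that
\[
|\langle b,b'\rangle|\le M^{-1/7}\qquad\text{for } b\in\mathcal U_{i,c},\ b'\in\mathcal U_{i,c'},\ c\ne c'.
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor s/3\rfloor$ and write $\F^s=A\times B$ with $\dim B=2h$, so that $\dim A\ge h$. Viewed as $\FF_{2^h}^2$, the space $B$ has $2^h+1$ subspaces of dimension $h$ that meet pairwise in $0$. Choose $3R$ of them and call them $L_{i,c}$. Partition $B\setminus\{0\}$ into equal parts $B_0,B_1,B_2$ such that $L_{i,c}\setminus\{0\}\subset B_i$. Choose disjoint sets $A_i\subset A$ of size $K_i-(M-|A|)/3$, and put
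\[
\Omega_i=(A_i\times\{0\})\cup(A\times B_i).
\]
For class $c$, partition $\Omega_i$ into
\begin{itemize}
\item the affine subspaces $\{\alpha\}\times L_{i,c}$, for $\alpha\in A_i$;
\item the affine subspaces $A\times\{\beta\}$, for $\beta\in B_i\setminus L_{i,c}$;
\item the remaining single points, which lie in $A\times(L_{i,c}\setminus\{0\})$.
\end{itemize}
A single point contributes its character to $\mathcal U_{i,c}$. An affine subspace with direction $L$ contributes its characters multiplied by a common random function $\sigma$, which takes independent uniform signs on the cosets of $L^\perp$. This multiplication preserves orthogonality and the span. The functions $\sigma$ are chosen independently for all subspaces and classes.

Single points of different classes are distinct, so their characters are orthogonal. In any other pair $b,b'$ from different classes, one member comes from a subspace with $|L|\ge2^h\ge M^{1/3}/2$. Given the other member, $\langle b,b'\rangle$ is a sum of $|L|$ terms of size at most $1/|L|$ with independent signs. By \eqref{eq:hoeff}, the required bound fails with probability at most $2\exp(-M^{1/21}/4)$. There are $O(M^2)$ pairs, so some choice works for all of them.
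\end{proof}

\subsection{Zones and their bases}

Let $J=2^r$ and $k=2^d$ satisfy
\[
M^{3/7}\le J<2M^{3/7},\qquad m^2\le k<2m^2,
\]
and put $Q=\F^r$ and $G=J^2+J-1$. Note that $k^3J^2=o(M)$. Write
\[
X=\F^{2r}\times\F^d\times X',\qquad x=(x_1,x_2,x_3),
\]
and split frequencies in the same way. We have $|X'|\to\infty$.

Choose $\Gamma\subset X'$ with $|\Gamma|=T-3q\in\{1,2\}$. The residual frequencies are $(0,0,\gamma)$ for $\gamma\in\Gamma$, and we write $\chi_\gamma$ for their characters. For each triple $\tau=(i,c,\gamma)$, choose an $r$-dimensional subspace $L_\tau\subset\F^{2r}$ and an element $w_\tau\in X'\setminus\Gamma$. We take the $L_\tau$ to meet pairwise in $0$ and the $w_\tau$ to be distinct. The \emph{zone} $\tau$ is the set of $Gk$ frequencies
\[
Z_\tau=\big((L_\tau\setminus\{0\})\times\F^d\times\{\gamma\}\big)\cup\big(\F^{2r}\times\F^d\times\{w_\tau\}\big).
\]
It has colour $i$, and class $c$ is its \emph{owner}. The zones are disjoint and contain no residual frequency. All other non-residual frequencies are called \emph{free}, and we give $q-|\Gamma|RGk$ of them to each colour.

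Let $\mathcal E_\tau$ be the $G$-dimensional space spanned by the characters of those frequencies in $Z_\tau$ whose middle component is $0$. Its members do not depend on $x_2$.

\begin{lemma}\label{lem:bases}
For each $\tau=(i,c,\gamma)$ there are orthogonal bases, consisting of $\pm1$ functions,
\[
\mathcal F_\tau^+\ \text{ of }\ \mathcal E_\tau\oplus\mathbb R\chi_\gamma,\qquad
\mathcal F_\tau^-\ \text{ of }\ \mathcal E_\tau,\qquad
\mathcal G_\tau^p\ \text{ of }\ \mathcal E_\tau\quad(p\in Q).
\]
The members of each basis carry distinct \emph{labels} in $(Q\cup\{\delta,\infty\})\times Q$, where $\delta$ and $\infty$ are two extra symbols, and the following hold.
\begin{enumerate}[i)]
\item $|\langle f,\chi_\gamma\rangle|\le1/J$ for all $f\in\mathcal F^+_\tau$.
\item Let $f\in\mathcal F_\tau^+\cup\mathcal F_\tau^-$ have label $(j,h)$, and let $g\in\mathcal G_\tau^p$ have label $(j',h')\ne(j,h)$. Then $|\langle f,g\rangle|\le1/J$. Moreover, $\langle f,g\rangle=0$ unless $j'\in\{j,\delta,\infty\}$ or $p=j$.
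\end{enumerate}
\end{lemma}

\begin{proof}
Choose linear coordinates $x_1=(u,v)\in Q\times Q$ in which the characters with frequencies in $L_\tau$ are the characters of $u$. For $j,a\in Q$, put
\[
\xi_{j,a}=\mathbf 1_{u=a}\,(-1)^{j\cdot v}\chi_{w_\tau}(x_3),\qquad \xi_{\infty,a}=\mathbf 1_{u=a}\,\chi_\gamma .
\]
These functions form an orthogonal basis of $\mathcal E_\tau\oplus\mathbb R\chi_\gamma$. For a map $\pi:Q\to Q\cup\{\infty\}$ and $h\in Q$, the function
\[
[\pi,h]=\sum_{a\in Q}(-1)^{h\cdot a}\xi_{\pi(a),a}
\]
takes the values $\pm1$, and
\begin{equation}\label{eq:agree}
\langle[\pi,h],[\pi',h']\rangle=\frac1J\sum_{a:\,\pi(a)=\pi'(a)}(-1)^{(h+h')\cdot a}.
\end{equation}
Let $\pi_\delta$ be the identity map and $\pi_\infty$ the constant map $\infty$, so that $[\pi_\infty,0]=\chi_\gamma$. For $j\in Q$ and $p\in Q\cup\{\infty\}$, let $\pi_j^p$ take the value $p$ at $a=j$ and the value $j$ elsewhere. With $j$ and $h$ ranging over $Q$, define
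\begin{align*}
\mathcal F_\tau^+&=\{[\pi_j^\infty,h]\}\cup\{[\pi_\delta,h]\},\\
\mathcal F_\tau^-&=\{[\pi_j^j,h]\}\cup\{[\pi_\infty,h]:h\ne0\},\\
\mathcal G_\tau^p&=\{[\pi_j^p,h]:j\ne p\}\cup\{[\pi_\delta,h]\}\cup\{[\pi_\infty,h]:h\ne0\}.
\end{align*}
The label of $[\pi,h]$ is the subscript of $\pi$ together with $h$. In each of the three lists, the $J+1$ maps have disjoint graphs. By \eqref{eq:agree} and a count of dimensions, these are orthogonal bases of the stated spaces.

$i)$ Each map used in $\mathcal F^+_\tau$ takes the value $\infty$ at most once.

$ii)$ If $j\in\{\delta,\infty\}$, then $f\in\mathcal G_\tau^p$, and so $f\perp g$. Otherwise the map of $f$ is $\pi_j^j$ or $\pi_j^\infty$, and there are three cases.
\begin{itemize}
\item If $j'=j$, the maps of $f$ and $g$ agree exactly on $Q\setminus\{j\}$. Since $h\ne h'$, \eqref{eq:agree} equals $\pm1/J$.
\item If $j'\in\{\delta,\infty\}$, the maps can agree only at $a=j$.
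\item If $j'\in Q\setminus\{j\}$, the maps can agree only at $a=j'$, and only when $p=j$.\qedhere
\end{itemize}
\end{proof}

\subsection{Arranging the pieces into lines}

Fix a colour $i$. In this subsection all zones and free frequencies have this colour. Give each column $y$ a \emph{pivot} $p(y)\in Q$, using each pivot $M/J$ times. A \emph{slot} is a triple $(y,\tau,g)$ with $g\in\mathcal G_\tau^{p(y)}$, and its label is the label of $g$.

For $\eta\in\F^d$, let $\psi_\eta(x_2)=(-1)^{\eta\cdot x_2}$. Let $\psi^*_\eta$ be $\psi_\eta$ with the sign at $x_2=0$ reversed. The functions $\psi_\eta^*$ are pairwise orthogonal, and
\begin{equation}\label{eq:damp}
\langle\psi_0^*,1\rangle=1-\frac2k,\qquad\langle\psi_\eta^*,1\rangle=-\frac2k\quad(\eta\ne0).
\end{equation}
The slot $(y,\tau,g)$ supplies the following \emph{zone pieces} in column $y$:
\begin{itemize}
\item to the owner of $\tau$, the $k-1$ pieces $g\psi_\eta$ with $\eta\ne0$;
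\item to every other class, the $k$ pieces $g\psi_\eta^*$ with $\eta\in\F^d$.
\end{itemize}
A zone piece is \emph{heavy} if $\eta=0$ and \emph{light} otherwise. In each column, every class also receives the characters of all free frequencies.

Thus each class has $n=q-|\Gamma|G$ pairwise orthogonal pieces in each column. Of these, $n_1=|\Gamma|G(Rk-1)=o(M)$ are zone pieces. Two pieces in one column are orthogonal unless they are the same free character or come from the same slot.

\begin{lemma}\label{lem:lines}
For large $m$, the pieces of each class can be arranged into $n$ lines, using each piece once, so that the following hold.
\begin{enumerate}[i)]
\item Two lines of different classes have non-orthogonal pieces in at most one column.
\item No line has both heavy and light pieces.
\item For a given zone and label, a line has at most one heavy piece and at most $100k$ light pieces.
\item For a given zone, a line has at most $200kJ$ pieces in the columns with a given pivot.
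\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: placing the zone pieces.} Start with $n\ge(4/3-o(1))M$ empty lines in each class. Reserve $\lceil7M/6\rceil$ of them for heavy pieces, and the others, at least $M/7$ in number, for light pieces. Call two lines of different classes \emph{linked} if they have pieces from a common slot.

We place the zone pieces one at a time, keeping $ii)$--$iv)$ true and never linking a pair through two slots. By $iv)$, a line has at most $400RkJ^2$ zone pieces. It is therefore linked to at most $\Delta=400Rk^2J^2$ lines of any other class. When a piece is to be placed, we exclude the following lines of its class.
\begin{itemize}
\item Lines that already have a piece in its column. There are at most $n_1=o(M)$ of these.
\item Lines that have reached the relevant limit in $iii)$. For a heavy piece there are fewer than $M$. For a light piece there are at most $Mk/(100k)=M/100$.
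\item Lines that have reached the relevant limit in $iv)$. There are at most $(M/J)Gk/(200kJ)\le M/100$.
\item Lines already linked to a line that has a piece from the same slot. There are at most $Rk\Delta=o(M)$.
\end{itemize}
For either kind of piece, some line reserved for that kind remains available.

\smallskip\noindent{\bf Step 2: an auxiliary graph.} Form an $(R+1)$-partite graph $H$ with parts of size $n$. One part consists of the $M$ columns and $n-M$ dummy columns. Each other part consists of the lines of one class. Join linked lines, and join each line to the columns in which it has a zone piece. We now add edges so that each vertex has equally many neighbours in all parts other than its own.

The graph between two classes has maximum degree at most $\Delta$. By K\"onig's theorem it splits into $\Delta$ matchings, and hence into $2\Delta$ matchings with at most $\lceil n/2\rceil$ edges each. Extend these in turn to perfect matchings, using new edges only. Hall's theorem allows this, since at least $\lfloor n/2\rfloor$ vertices on each side are uncovered and at most $3\Delta=o(n)$ edges at each vertex are unavailable. The graph between any two classes is now $2\Delta$-regular.

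Next, list the lines of a class, repeating a line with $z$ zone pieces $2\Delta-z$ times in succession. Join the entries of this list to the dummy columns in cyclic order. No edge is repeated, because $2\Delta\le n-M$. The list has length $2\Delta n-Mn_1$ for every class. So each dummy column has the same number of neighbours in every class, and this number is $o(M)$. Each line now has $2\Delta$ neighbours in every other part, and each real column has $n_1$ neighbours in every class.

\smallskip\noindent{\bf Step 3: placing the free characters.} By Theorem~\ref{th:bklot}, the $(R+1)$-partite complement of $H$ decomposes into cliques of order $R+1$. A real column $y$ lies in $n-n_1$ of these cliques. Every line that lacks a piece in column $y$ lies in exactly one of them. Assign the $n-n_1$ free characters bijectively to these cliques, and give each character to the $R$ lines of its clique as their piece in column $y$.

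Two linked lines share exactly one slot and lie in no common clique. Two unlinked lines of different classes lie in at most one common clique. This proves $i)$.
\end{proof}

\subsection{The sets of sequences}

Choose integers $K_i^\gamma\in\{\lfloor M/3\rfloor,\lceil M/3\rceil\}$ such that
\[
\sum_iK_i^\gamma\le M\quad\text{for each }\gamma,\qquad \sum_\gamma K_i^\gamma=\Big\lfloor\frac{|\Gamma|M}3\Big\rfloor\quad\text{for each }i .
\]
Rounding down works unless $|\Gamma|=2$ and $M\equiv2\pmod3$. In that case, round up for colours $0$ and $1$ at the first element of $\Gamma$, and for colour $2$ at the second. For each $\gamma$, let $\Omega_i^\gamma$ and $\mathcal U_{i,c}^\gamma$ be given by Lemma~\ref{lem:weak}.

\begin{construction}\label{con:2}
For each colour take the lines of Lemma~\ref{lem:lines}, and multiply every piece of every line by an independent uniform sign. The set $S_{i,c}$ consists of the following sequences.
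\begin{itemize}
\item \emph{Ordinary sequences:} the blocks of the $n$ lines of colour $i$ and class $c$.
\item \emph{Special sequences:} for each $\gamma\in\Gamma$, with $\tau=(i,c,\gamma)$, the sequences
\[
b(y)f(x)\quad(b\in\mathcal U_{i,c}^\gamma,\ f\in\mathcal F_\tau^+),\qquad
\chi_\beta(y)f(x)\quad(\beta\in\F^s\setminus\Omega_i^\gamma,\ f\in\mathcal F_\tau^-).
\]
\end{itemize}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The number of sequences in $S_{i,c}$ is
\[
Mn+\sum_\gamma(MG+K_i^\gamma)=Mq+\Big\lfloor\frac{|\Gamma|M}3\Big\rfloor=\Big\lfloor\frac N3\Big\rfloor .
\]
A sequence of colour $i$ is a combination of characters $\chi_\beta(y)\chi_w(x)$ of two kinds. Either $w$ is a zone frequency or free frequency of colour $i$, or $w=(0,0,\gamma)$ and $\beta\in\Omega_i^\gamma$. Hence different colours are orthogonal.

Within $S_{i,c}$, the ordinary sequences are pairwise orthogonal by \eqref{eq:block}. The special sequences of one zone are pairwise orthogonal by construction, and those belonging to different $\gamma$ use disjoint frequencies. The pieces that class $c$ receives from its own zones have the form $g\psi_\eta$ with $\eta\ne0$, so they are orthogonal to all functions that do not depend on $x_2$. Its other pieces use frequencies that do not occur in its special sequences. So $S_{i,c}$ is an orthogonal set.

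It remains to show that, for some choice of the signs, $|F\cdot F'|\le T$ whenever $F$ and $F'$ have the same colour and different classes.

\smallskip\noindent{\bf Case 1:} both are ordinary. The bound follows from Lemma~\ref{lem:lines}\,$i)$ and \eqref{eq:block}.

\smallskip\noindent{\bf Case 2:} both are special, say $F=b(y)f(x)$ and $F'=b'(y)f'(x)$. Their zones are disjoint. So $F\cdot F'=0$ unless they belong to the same $\gamma$ and both $f$ and $f'$ come from bases $\mathcal F^+$. In that event, Lemmas~\ref{lem:weak} and~\ref{lem:bases}\,$i)$ give
\[
|F\cdot F'|=TM\,|\langle b,b'\rangle\langle f,\chi_\gamma\rangle\langle f',\chi_\gamma\rangle|\le TM^{6/7}J^{-2}\le T .
\]

\noindent{\bf Case 3:} $F$ is ordinary, with line $\ell$, and $F'=b(y)f(x)$ is special, with zone $\tau$. Let $f$ have label $(j,h)$. Then
\[
F\cdot F'=T\sum_y\sigma_ya_y,
\]
where the $\sigma_y$ are the random signs of $\ell$ and the $a_y$ do not depend on them. We have $a_y=0$ unless the piece of $\ell$ in column $y$ is a piece $g\psi_\eta^*$ from the zone $\tau$. For such a piece,
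\[
|a_y|=|\langle f,g\rangle\langle\psi_\eta^*,1\rangle| .
\]
Call the term \emph{principal} if $g$ has label $(j,h)$.

By Lemma~\ref{lem:bases}\,$ii)$, a nonzero term that is not principal has size at most $1/J$. Moreover, either its label is one of at most $3J$ specified labels, or its column has pivot $j$. By parts $ii)$--$iv)$ of Lemma~\ref{lem:lines}, there are at most $300kJ+200kJ$ such terms. Their squares therefore sum to at most $500k/J$.

Suppose first that $\ell$ has no light pieces. Then there is at most one principal term, and by \eqref{eq:damp} its size is at most $1-2/k$. By \eqref{eq:hoeff}, the sum of the other terms exceeds $2/k$ in absolute value with probability at most $2\exp(-J/(250k^3))$.

Otherwise $\ell$ has no heavy pieces. Then there are at most $100k$ principal terms, each of size at most $2/k$. For large $m$,
\[
\sum_ya_y^2\le\frac{400}k+\frac{500k}J\le\frac{500}k .
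\]
By \eqref{eq:hoeff}, $|F\cdot F'|>T$ with probability at most $2\exp(-k/1000)$.

Since $k\ge m^2$ and $J\ge M^{3/7}$, both probabilities are $o(N^{-2})$. There are $O(N^2)$ pairs, so some choice of the signs works for all of them.
\end{proof}

\section{Odd values of $m$}\label{sec:odd}

In this section $m$ is odd, so that $\zeta_m^2=2N$. Theorem~\ref{th:main} still gives $\lfloor N/3\rfloor$ users per cell if correlation $2\zeta_m$ is tolerated. We now show what happens when the bound $\zeta_m$ is kept.

\subsection{Upper bounds}

\begin{theorem}\label{th:upper}
Let $m$ be odd and $\kappa=\N(m,D)/N$.
\begin{enumerate}[i)]
\item If $D>\sqrt3$, then $\kappa\le1-1/\sqrt2=0.2928\ldots$
\item If $D>2\sqrt3$, then $\kappa<0.2904$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_v$ be the orthogonal projection onto the span of $S_v$, and let $\tr$ denote the trace divided by $N$. Then $\tr P_v=\kappa\le1/3$. For $0<|u-v|<D$,
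\begin{equation}\label{eq:overlap}
\tr(P_uP_v)=N^{-3}\sum_{F\in S_u,\,F'\in S_v}(F\cdot F')^2\le2\kappa^2 .
\end{equation}
For a triangle $A$ of mutually adjacent cells, $E_A=1-\sum_{v\in A}P_v$ is an orthogonal projection.

$i)$ Let $A=\{a,b,u\}$ and $A'=\{a,b,v\}$ be distinct triangles, so that $|u-v|=\sqrt3$. Then
\begin{equation}\label{eq:rhombus}
0\le\tr(E_AE_{A'})=1-4\kappa+\tr(P_uP_v)\le\varepsilon,\qquad\text{where }\varepsilon=1-4\kappa+2\kappa^2 .
\end{equation}
The inequality $\varepsilon\ge0$ gives the claim.

$ii)$ Let a cell $w$ have neighbours $a_1,\dots,a_6$ in cyclic order, and put $A_i=\{w,a_i,a_{i+1}\}$. In the positive semidefinite order,
\[
P_{a_4}\le1-P_w-P_{a_3}=P_{a_2}+E_{A_2}.
\]
Since $E_{A_1}P_{a_2}=0$, \eqref{eq:rhombus} gives $\tr(E_{A_1}P_{a_4})\le\varepsilon$. By symmetry, whenever two triangles $A,A'$ are opposite each other at a common vertex,
\begin{equation}\label{eq:opposite}
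\tr(E_AP_a)\le\varepsilon\quad(a\in A'),\qquad\tr\big(E_A(1-E_{A'})\big)\le2\varepsilon .
\end{equation}
Let $v_i\ne w$ be the other common neighbour of $a_i$ and $a_{i+1}$. Put $O_i=\{v_i,a_i,a_{i+1}\}$ and $P=P_{v_4}$. The triangles $O_i$ and $O_{i+1}$ are opposite at $a_{i+1}$. Write $\|Z\|^2=\tr(Z^{\mathsf T}Z)$. By \eqref{eq:opposite}, $\|PE_{O_3}\|\le\sqrt\varepsilon$ and
\[
\|PE_{O_i}\|\le\|PE_{O_{i+1}}E_{O_i}\|+\|(1-E_{O_{i+1}})E_{O_i}\|\le\|PE_{O_{i+1}}\|+\sqrt{2\varepsilon}.
\]
Hence $\tr(PE_{O_1})\le(1+2\sqrt2)^2\varepsilon\le15\varepsilon$. Also $P\le P_w+E_{A_4}$, so \eqref{eq:opposite} shows that $\tr(PP_{a_1})$ and $\tr(PP_{a_2})$ are at most $\varepsilon$. Since $|v_4-v_1|=2\sqrt3<D$, \eqref{eq:overlap} yields
\[
\kappa-2\kappa^2\le\tr\big(P(1-P_{v_1})\big)=\tr\big(P(P_{a_1}+P_{a_2}+E_{O_1})\big)\le17\varepsilon .
\]
That is, $36\kappa^2-69\kappa+17\ge0$, and so $\kappa\le(69-\sqrt{2313})/72<0.2904$.
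\end{proof}

\subsection{From random sets of cells to sequences}

Call a set of cells \emph{independent} if no two of its cells are adjacent. The cells that use a given frequency in a given column should form an independent set. The next lemma shows that only the one-point and two-point statistics of these sets matter.

\begin{lemma}\label{lem:transfer}
Let $\Lambda'\subset\Lambda$ be a sublattice of finite index and minimum distance at least $D>1$. Let $I$ be a random $\Lambda'$-periodic independent set. Suppose that $\Pr(v\in I)=\kappa>0$ for all $v$, and that $\Pr(u,v\in I)<2\kappa^2$ whenever $u-v\notin\Lambda'$. Then $\N(m,D)\ge(\kappa-o(1))N$ as $m\to\infty$ through odd values.
\end{lemma}

\begin{proof}
Take $T=\zeta_m=2M$, and regard $I$ as a subset of $V=\Lambda/\Lambda'$. Fix $\eta>0$ so small that
\[
(1+\eta)\Pr(u,v\in I)\le2(1-\eta)\kappa^2\qquad\text{for all distinct }u,v\in V .
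\]
For each nonempty $I_0\subset V$, give $\lfloor(1-\eta)T\Pr(I=I_0)\rfloor$ frequencies $w$ the \emph{type} $I_w=I_0$. Let $W$ be the set of frequencies with a type. At least $\eta T$ frequencies lie outside $W$. Put $n=\lceil(1-\eta)\kappa T\rceil$. Each $v$ lies in $I_w$ for $n-O(1)$ frequencies $w$, and for at most $n$.

We will build lines $(v,a)$, for $v\in V$ and $1\le a\le n$. To begin with we allow $M'=\lfloor(1+\eta)M\rfloor$ columns. Define a hypergraph with three kinds of vertices:
\begin{itemize}
\item \emph{points} $(y,w)$ with $w\in W$;
\item \emph{positions} $(y,v,a)$;
\item \emph{pairs} $\{(u,a),(v,b)\}$ with $u\ne v$.
\end{itemize}
For each point $(y,w)$ and each choice of indices $(a_v)_{v\in I_w}$, form an edge of weight $n^{-|I_w|}$. It contains that point, the positions $(y,v,a_v)$, and all pairs among the lines $(v,a_v)$. The edges have bounded size.

The weight through a point is $1$, and the weight through a position is at most $1$. The weight through a pair is at most
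\[
\frac{M'(1-\eta)T\Pr(u,v\in I)}{n^2}\le\frac{(1+\eta)\Pr(u,v\in I)}{2(1-\eta)\kappa^2}\le1 .
\]
Two distinct vertices of an edge determine either a point and a line, or a column and two lines, or at least three lines. The weight through them is thus at most $\max(1/n,\,T/n^2,\,M'T/n^3)=O(1/M)$.

By Theorem~\ref{th:kahn}, some matching covers all but $o(M^2)$ points. Hence we can keep $M$ columns in each of which only $o(M)$ points are uncovered, and identify them with $Y$. For each matching edge through a point $(y,w)$ in a kept column, give the lines $(v,a_v)$ the piece $\chi_w$ in column $y$. In each column, only $o(M)$ lines still lack a piece. Give them distinct characters with frequencies outside $W$.

Lines belonging to the same cell or to adjacent cells never share a piece. Any other two lines share a piece in at most one column, since each pair is covered at most once. By \eqref{eq:block}, their blocks form an assignment with $nM\ge(1-\eta)\kappa N$ users per cell. Finally, $\eta$ can be taken arbitrarily small.
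\end{proof}

\subsection{Lower bounds}

Finding a random set with prescribed density and pair probabilities is a realizability problem of the kind studied in \cite{KLS}. The following example will serve for all $D$.

\begin{lemma}\label{lem:process}
There is a random independent set $I\subset\Lambda$ with $\Pr(v\in I)=7/25$ for all $v$, and
\[
\Pr(u,v\in I)\le\frac{47}{300}<2\Big(\frac7{25}\Big)^2\qquad\text{for all }u\ne v .
\]
\end{lemma}

\begin{proof}
Represent $a+b\omega$ by the triple $x=(x_1,x_2,x_3)=(a,-b,b-a)$, whose sum is zero. Adjacent cells differ by a permutation of $(1,-1,0)$. Choose $i\in\{1,2,3\}$ uniformly, with subscripts read modulo $3$. We define two random sets whose distributions are invariant under translation.

For the first, choose $\rho$ uniformly in $[0.27,0.33]$ and $\varphi$ uniformly in $[0,1)$. Let $I_1$ consist of the cells for which the fractional part of $\rho(x_i-x_{i+1})+\varphi$ is less than $\rho$. Write $\|z\|$ for the distance from $z$ to the nearest integer. Between adjacent cells, $x_i-x_{i+1}$ changes by $\pm1$ or $\pm2$. Since $\|\rho\|,\|2\rho\|\ge\rho$, the set $I_1$ is independent. Its density is $3/10$, and $\Pr(0,x\in I_1)=\Sigma(x)/3$, where
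\[
\Sigma(x)=g(x_1-x_2)+g(x_2-x_3)+g(x_3-x_1),\qquad g(j)=\mathbb E\,(\rho-\|j\rho\|)_+ .
\]

For the second, choose independent uniform bits $\epsilon$ and $\sigma_z$ $(z\in\mathbb Z)$. Let $I_2$ consist of the cells with $x_i\equiv\epsilon$ and $x_{i+1}\equiv\sigma_{x_i}\pmod2$. This set is independent and has density $1/4$. Given $i$, the probability that $0,x\in I_2$ is $1/8$ if $x_i$ is even and nonzero. It is $1/4$ if $x_i=0$ and $x_{i+1}$ is even, and it is $0$ otherwise.

Let $I=I_1$ with probability $3/5$ and $I=I_2$ with probability $2/5$. The density of $I$ is $7/25$, and
\begin{equation}\label{eq:mix}
\Pr(0,x\in I)=\tfrac15\Sigma(x)+\tfrac25\Pr(0,x\in I_2).
\end{equation}

We next bound the even function $g$, for which $g(0)=0.3$. The function
\[
H(\rho,z)=\int_0^z\big((\rho-\|z'\|)_+-\rho^2\big)\,dz'
\]
has period $1$ in $z$. It satisfies $|H|\le\frac12\rho^2(1-\rho)^2$ and $|\partial H/\partial\rho|\le\rho(1-2\rho)\le\frac18$. Also $\mathbb E\rho^2=0.0903$. Integrating the derivative of $\rho\mapsto H(\rho,j\rho)$ over $[0.27,0.33]$ gives, for $j\ge1$,
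\[
0.06\,j\,\big(g(j)-0.0903\big)\le0.0195+0.0245+0.0075,
\qquad\text{so}\qquad g(j)\le0.0903+\frac{0.86}j .
\]
For small $j$ we integrate directly. We have $g(1)=g(2)=0$. For $j\ge3$, the graph of $\rho\mapsto(\rho-\|j\rho\|)_+$ on our interval consists of parts of triangles with base $[\frac l{j+1},\frac l{j-1}]$ and apex $(\frac lj,\frac lj)$, for integers $l$. Adding their areas and dividing by $0.06$ gives the following values, rounded up.
\begin{center}\small
\begin{tabular}{|c|ccccccccccc|}\hline
$j$&3&4&5&6&7&8&10&12&18&24&30\\\hline
$g(j)$&.2&.1&0&.115&.172&.015&.151&.055&.097&.081&.073\\\hline
\end{tabular}
\end{center}
Together these estimates show that, for every $j\ne0$,
\[
g(j)\le0.2,\qquad g(2j)\le0.152,\qquad g(4j)\le0.145,\qquad g(6j)\le0.115 .
\]
Now let $x\ne0$. At most one of the three differences in $\Sigma(x)$ vanishes.

\smallskip\noindent{\bf Case 1:} $x\notin2\Lambda$. Exactly one coordinate is even, so $\Pr(0,x\in I_2)\le1/24$. Also $\Sigma(x)\le0.3+2(0.2)=0.7$. So \eqref{eq:mix} is at most $0.14+1/60=47/300$.

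\smallskip\noindent{\bf Case 2:} $x\in2\Lambda$ and no coordinate is zero. Here $\Pr(0,x\in I_2)=1/8$. If one difference vanishes, the other two are multiples of $6$, and $\Sigma(x)\le0.53$. Otherwise $\Sigma(x)\le3(0.152)$. So \eqref{eq:mix} is at most $0.156<47/300$.

\smallskip\noindent{\bf Case 3:} $x$ is a permutation of $(2j,-2j,0)$. Here $\Pr(0,x\in I_2)=1/6$, and $\Sigma(x)=g(4j)+2g(2j)\le0.45$. So \eqref{eq:mix} is at most $0.09+1/15=47/300$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $m\to\infty$ through odd values.
\begin{enumerate}[i)]
\item If $\sqrt3<D\le2\sqrt3$, then $\N(m,D)=(1-1/\sqrt2-o(1))\,2^m$.
\item For every fixed $D$, $\N(m,D)\ge(7/25-o(1))\,2^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ Take $\Lambda'=2(1-\omega)\Lambda$, which has minimum distance $2\sqrt3$. With probability $a$, let $I$ be a uniformly random coset of $(1-\omega)\Lambda$. Otherwise let $I$ be a uniformly random coset of $2\Lambda$. The density is $\kappa=(3+a)/12$.

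Two cells that are distinct modulo $\Lambda'$ cannot be congruent modulo both $1-\omega$ and $2$. For $a\ge3/7$, their pair probability is therefore at most
\[
\max\Big(\frac a3,\frac{1-a}4\Big)=\frac a3=4\kappa-1 .
\]
This is less than $2\kappa^2$ whenever $\kappa<1-1/\sqrt2$. Let $a$ increase to $9-6\sqrt2$, which exceeds $3/7$, so that $\kappa$ increases to $1-1/\sqrt2$. Lemma~\ref{lem:transfer} gives the lower bound, and Theorem~\ref{th:upper} gives the upper bound.

$ii)$ Let $L\ge D$ be a large integer. Intersect the set of Lemma~\ref{lem:process} with $\{a+b\omega:1\le a,b<L\}$, repeat the result with period $L\Lambda$, and translate it by a uniformly random element of $\Lambda/L\Lambda$. The new set is independent and has density $\kappa=\frac7{25}(1-1/L)^2$. For cells that are distinct modulo $L\Lambda$, its pair probabilities are still at most $47/300$. This is less than $2\kappa^2$ when $L$ is large. Apply Lemma~\ref{lem:transfer} and let $L\to\infty$.
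\end{proof}

\section{Comparison with earlier designs}\label{sec:comp}

Table~\ref{tab:comp} lists the number of users per cell. The first four rows come from the explicit construction. The row $m=8$ uses Remark~\ref{rem:8}, and the rows $m=10,12,14$ use $p=19,41,83$ with $L=9,19,39$. The last two rows hold for any fixed $D\ge4$.

\begin{table}[ht]
\centering
\caption{Users per cell, with correlation at most $2^{\lfloor(m+2)/2\rfloor}$}\label{tab:comp}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
$m$&\cite{ZXP}, $D=4$&This paper&Our $D$&Upper bound\\\hline
$8$&$64$&$72$&$\sqrt{21}$&$85$\\
$10$&$256$&$336$&$\sqrt{27}$&$341$\\
$12$&$1024$&$1344$&$\sqrt{57}$&$1365$\\
$14$&$4096$&$5440$&$\sqrt{117}$&$5461$\\\hline
large even&$2^{m-2}$&$(2^m-1)/3$&any&$(2^m-1)/3$\\
large odd&$2^{m-2}$&$(0.28-o(1))\,2^m$&any&$0.2904\cdot2^m$\\\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:conc}

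For every re-use distance and all large even $m$, the maximum number of users per cell is $(2^m-1)/3$, and explicit semi-bent sequences come close to it from $m=10$ on. For odd $m$ the optimal fraction tends to $1-1/\sqrt2$ when $\sqrt3<D\le2\sqrt3$, and it is strictly smaller beyond that range. Two questions remain open. One is the exact asymptotic fraction for odd $m$ and $D>2\sqrt3$, which we have placed between $0.28$ and $0.2904$. The other is the least even $m$ for which $(2^m-1)/3$ users per cell can be served with $D=4$.

\end{document}
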